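\documentclass[aps,prb,onecolumn,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Nonextensive Chaos in Toda Chains with Nonintegrable Boundaries: A Logarithmic Bound on the Lyapunov Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Toda chains of $N$ particles whose integrability is broken by the boundaries or by a fixed number of defects of arbitrary strength. We prove that at every temperature the thermal average of the sum of the $k$ largest Lyapunov exponents is at most $C\ln(k+1)$, with $C$ independent of $k$ and $N$. The Kolmogorov--Sinai entropy is therefore $O(\ln N)$. A weaker bound, still sublinear, holds for all invariant measures with bounded local moments. For the open-boundary Toda chain, recent simulations suggested that both the largest exponent and the rescaled spectrum have nonzero thermodynamic limits. Our bounds show that these two properties cannot hold together, at any temperature or energy density.
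\end{abstract}

\maketitle

\section{Introduction}

The slow thermalization found by Fermi, Pasta, Ulam, and Tsingou (FPUT) \cite{FPUT} is commonly attributed to the proximity of their chain to the integrable Toda lattice \cite{Toda,Flaschka,BPP}. Lyapunov exponents measure this proximity without reference to a particular observable. When integrability is broken on every bond, chaos is expected to be extensive: the exponent $\Lambda_i$ becomes a function of $\rho=i/N$, and the Kolmogorov--Sinai (KS) entropy is proportional to $N$ \cite{Ruelle,LPR}. The shape of the rescaled spectrum $\Lambda_i/\Lambda_1$ near an integrable limit has been used to distinguish long-range network (LRN) from short-range network behavior \cite{MF,LF}. In the LRN class the area $\kappa$ under this curve stays positive.

Patra and Flach \cite{PF} recently applied this classification to FPUT and Toda chains. Their most unexpected finding concerns the open-boundary Toda chain, which differs from the integrable fixed-boundary chain by two terms. They reported that $\Lambda_1$ saturates at a positive value as $N$ grows, and that the rescaled spectrum hardly changes between $N=32$ and $N=128$. They explained this by arguing that a local defect couples the nonlocal actions as strongly as a bulk perturbation does. If both observations persisted, two boundary terms would generate an extensive entropy.

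Other work points in a different direction. Wang, Prosen, and Casati \cite{WPC} simulated an integrable classical spin chain with one impurity and found that only a vanishing fraction of its exponents survives at large $N$. Rigorous results for the unperturbed Toda lattice include propagation bounds \cite{IST} and Aggarwal's description of the thermal state by localized quasiparticles \cite{Aggarwal}. We know of no earlier proof of a subextensive entropy bound for a Toda chain with defects.

Here we prove that in the Gibbs ensemble
\begin{equation}
\av{\Lambda_1+\dots+\Lambda_k}\le C\ln(k+1),\qquad 1\le k\le N,
\label{main}
\end{equation}
uniformly in $N$. In particular $\av{\kappa\Lambda_1}=O(N^{-1}\ln N)$. The proof assumes neither ergodicity nor smallness of the perturbation.

The mechanism is as follows. Beyond a distance $D$ from the defects, growth rates are at most a negative power of $D$. Within that distance, all but $O(\ln D)$ quasiparticles avoid the defects during a time $\ln D$. Each of the exceptional ones contributes $O(\ln D)$ to the logarithm of the volume expansion, so the total rate is $O(\ln D)$. We borrow two ideas: following quasiparticles through Lax eigenvectors \cite{Aggarwal}, and writing the Gibbs weight in scattering coordinates \cite{Spohn}. We count the exceptional quasiparticles by an integration by parts, so no localization theorem is needed.

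Section~\ref{sec:models} defines the models and collects the tools. Section~\ref{sec:results} states and proves the bounds, and Sec.~\ref{sec:summary} discusses what remains open. The appendices contain a local growth estimate and the required moment bounds.

\section{Models and Methods}
\label{sec:models}

\subsection{Hamiltonians, Defects, and Ensembles}

Rescaling $q$ and $p$ by $2\alpha$, with time unchanged, reduces the Toda potential of nonlinearity $\alpha$ to $V_{\rm T}(r)=e^r-r-1$. We consider
\begin{equation}
H=\sum_{x=1}^N\Big[\frac{p_x^2}{2}+W_x(q_x)\Big]+\sum_{x=1}^{N-1}V_x(r_x),\qquad r_x=q_{x+1}-q_x,
\label{H}
\end{equation}
with smooth potentials that are bounded below, and we put $V_0=V_N=0$. There is a set $\cD$ of at most $m$ \emph{defect sites}, containing $1$ and $N$, such that
\[
W_x=0\quad\text{and}\quad V_{x-1}=V_x=V_{\rm T}\qquad\text{for }x\notin\cD .
\]
Let $d_x=1+\operatorname{dist}(x,\cD)$. Each value of $d_x$ is taken by at most $2m$ sites.

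The chains of Ref.~\cite{PF} have $\cD=\{1,N\}$, Toda potentials on all bonds, and
\begin{equation}
W_1(q)=(1-\varepsilon)V_{\rm T}(q),\qquad W_N(q)=(1-\varepsilon)V_{\rm T}(-q),\qquad 0\le\varepsilon\le1 .
\label{mixed}
\end{equation}
The boundaries are fixed at $\varepsilon=0$ and open at $\varepsilon=1$. When all $W_x$ vanish we identify $q$ with $q+(1,\dots,1)$ and take $q_1\in[0,1)$. This does not affect the tangent dynamics.

Let $\mu$ be an invariant probability measure, with averages $\av{\cdot}$. We assume:
\begin{itemize}
\item[(M)] For every $s\ge1$ and every $x$, the momentum $p_x$ and the first three derivatives of $V_x$ and $W_x$, evaluated at $r_x$ and $q_x$, have $L^s(\mu)$ norm at most a constant $B_s$.
\end{itemize}
Constants $C$ may change from line to line. They depend only on $m$, on the sequence $(B_s)$, and, for the Gibbs measure $\mu\propto e^{-\beta H}dq\,dp$, on $\beta$. A random variable is \emph{tame} if each of its moments is bounded by such a constant. By invariance and Jensen's inequality, time averages of a tame variable are tame, uniformly in the averaging time.

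\subsection{Lyapunov Spectrum and Volume Expansion}

Write $z_t$ for the trajectory of $z=(q,p)$ and $U_t=U_t(z)$ for the Jacobian of the flow. A deviation vector $w(t)=U_tw$ has components $w_x=(\delta q_x,\delta p_x)$ and obeys $\dot w=A(t)w$. The matrix $A$ is block tridiagonal, and
\begin{equation}
\sum_y\|A_{xy}\|\le2E_x,\qquad
E_x=1+p_x^2+\sum_{i=1}^2\big(|V_{x-1}^{(i)}|+|V_x^{(i)}|+|W_x^{(i)}|\big).
\label{Ex}
\end{equation}
By (M) and Oseledets' theorem \cite{Oseledets}, the exponents $\pm\Lambda_i(z)$, with $\Lambda_1\ge\dots\ge\Lambda_N\ge0$, exist almost everywhere. As in Ref.~\cite{PF}, we use Pesin's formula \cite{Pesin} to define the KS entropy and its rescaled version,
\[
h_{\rm KS}=\sum_{i=1}^N\Lambda_i,\qquad \kappa=\frac{h_{\rm KS}}{N\Lambda_1},
\]
with $\kappa=0$ if $\Lambda_1=0$.

For a linear map $M$ between Euclidean spaces with singular values $s_i$, let
\[
\cS(M)=\sum_i\ln^+s_i=\max_{j\ge0}\ln\|\wedge^jM\| .
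\]
We use three properties of this quantity.
\begin{itemize}
\item[(S1)] $\cS(MM')\le\cS(M)+\cS(M')$.
\item[(S2)] Suppose $|Mw|^2\le|w|^2+\sum_xQ_x(w)$, where each $Q_x$ is a quadratic form of rank at most two and $0\le Q_x(w)\le c_x|w|^2$. Then $\cS(M)\le\sum_x\ln(1+c_x)$.
\item[(S3)] If $\operatorname{rank}(M-M_0)\le\nu$, then $\cS(M)\le\cS(M_0)+\nu\ln^+\|M\|$.
\end{itemize}
The first follows from the exterior-power formula. The second follows from $\det(1+Q+Q')\le\det(1+Q)\det(1+Q')$ for $Q,Q'\ge0$. The third follows from $s_{i+\nu}(M)\le s_i(M_0)$.

As usual in Pesin theory, the norm may depend on the phase point.

\begin{lemma}\label{lem:norm}
Let $\|\cdot\|_z$ be a measurable family of Euclidean norms, and let $\tau,\gamma>0$. Let $M(z)$ be $e^{-\gamma\tau}U_\tau(z)$, regarded as a map from $\|\cdot\|_z$ to $\|\cdot\|_{z_\tau}$. Then
\[
\av{\Lambda_1+\dots+\Lambda_k}\le k\gamma+\av{\cS(M)}/\tau .
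\]
\end{lemma}

\begin{proof}
Comparing $\|\cdot\|_z$ with the standard norm gives a finite measurable function $b$ such that
\[
\ln\|\wedge^kU_{n\tau}\|\le k\gamma n\tau+\sum_{j<n}\cS(M(z_{j\tau}))+b(z)+b(z_{n\tau}).
\]
Divide by $n\tau$. The last two terms tend to zero in probability, and the theorems of Oseledets and Birkhoff give the claim.
\end{proof}

\subsection{Analytical Framework: Local Growth and Scattering Coordinates}
\label{sec:scatt}

Integrability of the bulk is used in two ways. First, a deviation grows only polynomially at sites that the influence of the defects has not yet reached. The following statement is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Assume (M). There is a tame $\xi(z)\ge1$ such that $E_x(z)\le(\xi d_x)^{1/4}$ and, for all $x$ and $0\le t\le\sqrt{d_x}$,
\[
|w_x(t)|\le R_x\,d_x^3\max_y e^{-|x-y|/d_x}|w_y(0)|,\qquad
R_x=\begin{cases}1,&d_x\ge\xi,\\ e^{\xi},&d_x<\xi.\end{cases}
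\]
\end{lemma}

Second, a segment without defects has explicit action--angle variables. Relabel its sites $1,\dots,n$ and its two neighbors $0$ and $n+1$, and put $a_j=e^{r_j/2}$ for $0\le j\le n$. Its Lax matrix $L$ is the symmetric tridiagonal matrix with diagonal $p_1,\dots,p_n$ and off-diagonal $a_1,\dots,a_{n-1}$. The eigenvalues $\lambda_1>\dots>\lambda_n$ label the \emph{modes}, or quasiparticles.

Building on Moser's solution \cite{Moser}, Ruijsenaars \cite{Ruijsenaars} proved that the formulas
\begin{equation}
q_1+\dots+q_j=\ln Z_j,\qquad p_1+\dots+p_j=\sum_i\lambda_i\frac{\partial\ln Z_j}{\partial\phi_i},\qquad
Z_j=\sum_{|S|=j}\ \prod_{i\in S}\Big(e^{\phi_i}\prod_{l\notin S}|\lambda_i-\lambda_l|^{-1}\Big)
\label{R}
\end{equation}
define a global canonical transformation from $(\phi,\lambda)$, with $\phi\in\mathbb R^n$, onto $(q,p)\in\mathbb R^{2n}$. Here $S$ runs over subsets of $\{1,\dots,n\}$. See also Eqs.~(1.3)--(1.4) of Ref.~\cite{Feher}, where the sites are numbered in reverse and the actions have the opposite sign. We need two consequences.

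\emph{Conditioning.} Suppose that $n\le2D$, that $\|L\|\le D$, and that all eigenvalue gaps are at least $D^{-9}$, where $D\ge2$. The logarithm of each summand of $Z_j$ then has partial derivatives bounded by $nD^9$. Regard the normalized summands as probabilities. The derivatives of $q$ and $p$ in Eq.~\eqref{R} are then means and covariances of quantities bounded by powers of $D$. A symplectic matrix has the same norm as its inverse, so there is an absolute constant $c$ with
\begin{equation}
\|\cJ^{\pm1}\|\le D^c,\qquad \cJ=\partial(\phi,\lambda)/\partial(q,p).
\label{cond}
\end{equation}

\emph{Boundary weights.} Let $\psi$ be the unit eigenvector belonging to $\lambda_i$, extended by $\psi_0=\psi_{n+1}=0$. By first-order perturbation theory, the Hamiltonian vector field $X_i=\partial/\partial\phi_i$ of $\lambda_i$ has components
\begin{equation}
(X_i)_j=(u_j,\;v_j-v_{j-1}),\qquad u_j=\psi_j^2,\qquad v_j=a_j\psi_j\psi_{j+1}.
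\label{X}
\end{equation}
Thus the weights $g_i^-=\psi_1^2$ and $g_i^+=\psi_n^2$ equal $\partial q_1/\partial\phi_i$ and $\partial q_n/\partial\phi_i$. Equation~\eqref{R} gives
\begin{equation}
g_i^-=\frac{e^{\phi_i-q_1}}{\prod_{l\ne i}|\lambda_i-\lambda_l|},\qquad
g_i^+=\frac{e^{q_n-\phi_i}}{\prod_{l\ne i}|\lambda_i-\lambda_l|},\qquad \sum_ig_i^\pm=1 .
\label{g}
\end{equation}

\section{Chaotic Properties of Toda Chains with Defects}
\label{sec:results}

\begin{theorem}\label{thm:log}
Suppose that the Gibbs measure of the Hamiltonian \eqref{H} is normalizable and satisfies (M). Then Eq.~\eqref{main} holds for all $1\le k\le N$.
\end{theorem}

\begin{theorem}\label{thm:general}
For every invariant probability measure satisfying (M), and all $1\le k\le N$,
\[
\av{\Lambda_1+\dots+\Lambda_k}\le Ck^{2/3}\ln(k+1).
\]
\end{theorem}

\begin{corollary}\label{cor}
(a) In the Gibbs ensemble of the chains \eqref{mixed}, at any $\beta>0$,
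\[
\av{\Lambda_k}\le C\,\frac{\ln(k+1)}k,\qquad \av{h_{\rm KS}}\le C\ln N,\qquad \av{\kappa\Lambda_1}\le C\,\frac{\ln N}N,
\]
uniformly in $N\ge2$ and $\varepsilon\in[0,1]$.

(b) In the microcanonical ensemble of the open chain, at zero total momentum and any fixed energy density $h>0$, one has $\av{\kappa\Lambda_1}\le CN^{-1/3}\ln N$.

In both cases, for fixed $\rho\in(0,1)$ and $\delta>0$, the probability that both $\Lambda_1\ge\delta$ and $\Lambda_{\lceil\rho N\rceil}/\Lambda_1\ge\delta$ tends to zero as $N\to\infty$.
\end{corollary}

\begin{proof}[Proof of the corollary]
Appendix~\ref{app:moments} verifies (M) for these ensembles. Apply the theorems together with $k\Lambda_k\le\Lambda_1+\dots+\Lambda_k$. The last event forces $h_{\rm KS}\ge\rho\delta^2N$, so Markov's inequality applies.
\end{proof}

\subsection{General Invariant Measures}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
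Let $|w|_*^2=\sum_xd_x^{-8}|w_x|^2$. Since $d_y\le d_x+|x-y|$, Lemma~\ref{lem:local} gives
\begin{equation}
|w_x(t)|\le CR_xd_x^7|w|_*,\qquad 0\le t\le\sqrt{d_x}.
\label{star}
\end{equation}
For $0<\gamma\le1$ and $T_x=\lfloor\sqrt{d_x}\rfloor$, define
\begin{equation}
\|w\|_z^2=\sum_xd_x^{-8}\sum_{j=0}^{T_x-1}e^{-2\gamma j}|w_x(j)|^2\ \ge\ |w|_*^2 .
\label{norm1}
\end{equation}
Shifting the time index yields
\[
e^{-2\gamma}\|U_1w\|_{z_1}^2\le\|w\|_z^2+\sum_xd_x^{-8}e^{-2\gamma T_x}|w_x(T_x)|^2 .
\]
By (S2) and Eq.~\eqref{star}, in these norms,
\begin{equation}
\cS(e^{-\gamma}U_1)\le\sum_x\ln\big(1+CR_x^2d_x^6e^{-2\gamma T_x}\big)\le C\xi^2+C\gamma^{-2}\ln^3(2/\gamma).
\label{step1}
\end{equation}
To see the last inequality, note that the factors $R_x$ contribute at most $4m\xi^2$. Once they are removed, each site with $d_x\le C\gamma^{-2}\ln^2(2/\gamma)$ contributes $O(\ln(2/\gamma))$, and the remaining sum is bounded. Now apply Lemma~\ref{lem:norm} with $\tau=1$ and $\gamma=\min\{1,k^{-1/3}\ln(k+1)\}$.
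\end{proof}

From now on $\tau\ge\tau_0$ is an integer, where $\tau_0$ is a large constant, and
\[
D=e^\tau .
\]
Let $P$ and $P_+$ project onto the sites with $d_x\le D$ and $d_x\le D+1$, respectively, and let $P^\perp=1-P$. The estimate just obtained shows that few directions in this region expand by more than a fixed power of $D$ in time $\tau$.

\begin{lemma}\label{lem:few}
There is a tame $\eta\ge1$, with $\xi^3\le\tau\eta$, such that:

(i) $\|P_+U_t\|\le D^{C\eta}$ and $\|P_+U_\tau U_t^{-1}P_+\|\le D^{C\eta}$ for $0\le t\le\tau$;

(ii) $PU_\tau$ is the sum of a map of norm at most $D^7$ and a map of rank at most $\eta$.
\end{lemma}

\begin{proof}
Use the norm \eqref{norm1} with $\gamma=1$. By Lemma~\ref{lem:local}, its terms with $d_x\ge\xi$ sum to at most $C|w|^2$. There are at most $C\xi^{3/2}$ other terms, each of rank at most two and bounded by $e^{2\xi}|w|^2$. By (S2), the identity map from $|\cdot|$ to $\|\cdot\|_z$, divided by a constant $C'$, has $\cS\le C\xi^3$.

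Set $\eta=C\tau^{-1}\sum_{j=0}^{\tau-1}\xi(z_j)^3$ with $C$ large. By (S1) and Eq.~\eqref{step1},
\begin{equation}
\cS\big(e^{-j}U_j/C':\ |\cdot|\to|\cdot|_*\big)\le\tau\eta,\qquad j=0,\dots,\tau .
\label{iter}
\end{equation}
Since $|Pw|\le D^4|w|_*$, we get $\cS(D^{-6}PU_\tau)\le\tau\eta$. Each singular value of $PU_\tau$ above $D^7$ contributes more than $\tau$ to this sum, which proves (ii).

For the first bound in (i), write $t=j+s$ with $j<\tau$ and $0\le s\le1$, and combine Eq.~\eqref{iter} with Eq.~\eqref{star} at the point $z_j$. The symplectic matrix $\Omega$ commutes with $P_+$, so
\[
P_+U_\tau U_t^{-1}P_+=(P_+U_\tau)\,\Omega^{-1}(P_+U_t)^{\rm T}\Omega .
\]
This gives the second bound.
\end{proof}

\subsection{Counting the Modes That Reach a Boundary}

In the rest of this section $\mu$ is the Gibbs measure. A \emph{block} is a maximal run of sites with $2\le d_x\le D$. There are at most $2m$ blocks, each of length at most $2D$. Each carries the coordinates of Sec.~\ref{sec:scatt}.

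\begin{lemma}\label{lem:count}
For $s\ge1$, let $\cN(s)$ be the number of modes, in all blocks, with $\max(g_i^-,g_i^+)>e^{-s-\tau|\lambda_i|}$. Then $\av{\cN(s)^2}^{1/2}\le C(s+\tau)$.
\end{lemma}

\begin{proof}
Fix a block. The linear terms of its Toda potentials telescope. Up to terms independent of the block,
\[
H=\tfrac12\sum_i\lambda_i^2+e^{q_1-q_0}+e^{q_{n+1}-q_n}.
\]
Writing $\partial_i=\partial/\partial\phi_i$, we have
\[
\partial_iH=a_0^2g_i^--a_n^2g_i^+,\qquad \partial_i\ln g_l^-=\delta_{il}-g_i^- .
\]
Define
\[
s_i=s+\tau|\lambda_i|,\qquad \chi_i=(g_i^-)^{1/s_i},\qquad F=\sum_i\chi_i,\qquad Y=\sum_is_ig_i^- .
\]
At most $eF$ modes have $g_i^->e^{-s_i}$. Since $\chi_i\le1\le s_i$,
\[
\sum_i\partial_i(s_i\chi_iF)
=F\sum_i\chi_i(1-g_i^-)+\sum_i\chi_i^2-\sum_is_i\chi_ig_i^-\sum_l\frac{\chi_l}{s_l}
\ \ge\ F(F-1-Y).
\]
Integrate by parts against $e^{-\beta H}d\phi\,d\lambda$. There are no boundary terms, because Eq.~\eqref{g} shows that $q_1\to\infty$ as $\phi_i\to\infty$ and $q_n\to-\infty$ as $\phi_i\to-\infty$. The mean of the left side is therefore
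\[
\beta\Big\langle F\sum_is_i\chi_i\,\partial_iH\Big\rangle\le\beta\av{Fa_0^2Y}.
\]
Hence $\av{F^2}\le\av{F[1+(1+\beta a_0^2)Y]}$. Moreover $\sum_ig_i^-\lambda_i^2=(L^2)_{11}$, so $Y\le s+\tau(p_1^2+a_1^2)^{1/2}$. The Cauchy--Schwarz inequality and (M) give $\av{F^2}^{1/2}\le C(s+\tau)$. The same argument with $-\partial_i$ treats $g_i^+$.
\end{proof}

Call $z$ \emph{regular} if $\xi(z)\le D$ and, in every block, all eigenvalue gaps are at least $D^{-9}$. By Lemma~\ref{lem:local}, the first condition implies $E_x\le D$ for $d_x\le D+1$, and hence $\|L\|\le D$. Thus Eq.~\eqref{cond} holds at regular points.

Given the positions, the diagonal entries of $L$ are independent Gaussians of variance $1/\beta$. Minami's estimate \cite{Minami}, which allows an arbitrary fixed off-diagonal part \cite{CGK}, bounds the probability of two eigenvalues in an interval $I$ by $C(n|I|)^2$. Cover $[-D,D]$ by $O(D^{10})$ half-overlapping intervals of length $2D^{-9}$. Since $\xi$ is tame, we obtain
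\begin{equation}
\mu(z\text{ is not regular})\le CD^{-6}.
\label{irr}
\end{equation}

\subsection{Transport of the Remaining Modes}

Define the tame variable
\[
\zeta=\eta+\frac1\tau\int_0^\tau{\sum_x}'E_x(z_t)\,dt,
\]
where the sum runs over the sites $0,1,n,n+1$ of all blocks. Given a constant $K\ge1$, call a mode at $z$ \emph{shielded} if both of its weights satisfy $g_i^\pm\le D^{-K\zeta}e^{-\tau|\lambda_i|}$. Exactly $\cN(K\zeta\tau)$ modes are not shielded. We extend each $X_i$ by zero outside its block.

\begin{lemma}\label{lem:transport}
For every fixed $c'$ there is a constant $K$ with the following property. Suppose that $z$ and $z'=z_\tau$ are regular. Then there is an injection $i\mapsto i'$ from the shielded modes at $z$ to modes of the same block at $z'$, such that
\[
|PU_\tau X_i-X'_{i'}|\le D^{-c'},\qquad \|d\lambda'_{i'}\circ U_\tau-d\lambda_i\|\le D^{-c'} .
\]
Primed quantities are evaluated at $z'$.
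\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is at most $D^{-(K/2-C)\zeta}$, with $C$ independent of $K$. Since $\zeta\ge1$, it suffices to show that both errors are negligible.

Put $\lambda=\lambda_i$. Start from its unit eigenvector, with $\psi_0=\psi_{n+1}=0$, and solve along the true trajectory
\begin{gather*}
\dot\psi_j=\tfrac12(a_j\psi_{j+1}-a_{j-1}\psi_{j-1}),\qquad 1\le j\le n,\\
\dot\psi_0=a_0\psi_1-\tfrac12(\lambda-p_0)\psi_0,\qquad
\dot\psi_{n+1}=-a_n\psi_n+\tfrac12(\lambda-p_{n+1})\psi_{n+1}.
\end{gather*}
Whatever forces act on sites $0$ and $n+1$, we have $\dot a_j=\frac12a_j(p_{j+1}-p_j)$ for $0\le j\le n$ and $\dot p_j=a_j^2-a_{j-1}^2$ for $1\le j\le n$. Differentiation shows that the residuals
\[
\varrho_j=a_{j-1}\psi_{j-1}+(p_j-\lambda)\psi_j+a_j\psi_{j+1},\qquad 1\le j\le n,
\]
obey $\dot\varrho_j=\frac12(a_j\varrho_{j+1}-a_{j-1}\varrho_{j-1})$ with $\varrho_0=\varrho_{n+1}=0$. They vanish initially, and hence at all times. On each bond $0\le j\le n$ we therefore have
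\begin{equation}
\dot\psi_j=a_j\psi_{j+1}-\tfrac12(\lambda-p_j)\psi_j,\qquad
\dot\psi_{j+1}=-a_j\psi_j+\tfrac12(\lambda-p_{j+1})\psi_{j+1}.
\label{bond}
\end{equation}

Define $u_j(t)$ and $v_j(t)$ as in Eq.~\eqref{X}. By Eq.~\eqref{bond}, $u_0+u_1$ grows at a relative rate of at most $|\lambda|+E_0+E_1$. The analogous bound holds at the other end. Thus
\begin{equation}
u_0+u_1+u_n+u_{n+1}\le2D^{-(K-1)\zeta},\qquad 0\le t\le\tau .
\label{ends}
\end{equation}
The same equations give the familiar squared-eigenfunction identities
\[
\dot u_j=v_j-v_{j-1}\quad(1\le j\le n),\qquad \dot v_j=a_j^2(u_{j+1}-u_j)\quad(0\le j\le n).
\]
Let $X(t)$ have components $(u_j,v_j-v_{j-1})$ on the block and vanish elsewhere. Then $\dot X=AX+f$, where $f$ is supported on the sites $0,1,n,n+1$ and
\[
|f|\le a_0^2(u_0+u_1)+a_n^2(u_n+u_{n+1}).
\]
By Eq.~\eqref{ends} and the definition of $\zeta$, the integral $\int_0^\tau|f|\,dt$ is negligible. So is $\sum_{j=1}^nu_j(\tau)-1=\int_0^\tau(v_n-v_0)\,dt$.

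At time $\tau$, the restriction of $\psi$ to the block satisfies $|(L'-\lambda)\psi|\le a_0|\psi_0|+a_n|\psi_{n+1}|$, which is negligible. The gaps of $L'$ are at least $D^{-9}$. By the spectral theorem, $(\lambda,\psi(\tau))$ differs negligibly from a normalized eigenpair of $L'$, whose index we call $i'$. Hence $X(\tau)-X'_{i'}$ is negligible. The gaps of $L$ make $i\mapsto i'$ injective.

Let $\omega$ be the symplectic form, with its sign fixed by $\omega(X_i,w)=d\lambda_i(w)$. We have
\begin{align*}
X(\tau)-U_\tau X_i&=\int_0^\tau U_\tau U_t^{-1}f\,dt,\\
\omega(X(\tau),U_\tau w)-\omega(X_i,w)&=\int_0^\tau\omega(f,U_tw)\,dt .
\end{align*}
Since $f=P_+f$, Lemma~\ref{lem:few}(i) gives both assertions.
\end{proof}

\subsection{The Logarithmic Bound}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Set $\gamma=D^{-1/4}$ and $b=3c+17$, with $c$ from Eq.~\eqref{cond}. Choose $K$ from Lemma~\ref{lem:transport} with $c'=3c+13$.

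\emph{Step 1: the inner region.} At a regular point, let $\cJ(z)$ act on the range of $P$ as the Jacobian \eqref{cond} on each block and as the identity on the defect sites. At other points let it be the identity. Let $\Theta$ multiply all momentum-type coordinates, including the $\delta\lambda_i$, by $D^{2c+9}$. Then $\cK=\Theta\cJ$ satisfies $\|\cK\|\le D^{3c+9}$ and $\|\cK^{-1}\|\le D^c$.

Suppose that $z$ and $z'$ are regular, and write $\cN=\cN(K\zeta\tau)$. In the matrix $\cJ'PU_\tau P\cJ^{-1}$, keep only the columns of the shielded modes $i$ and the rows of their partners $i'$. The discarded part has rank at most $4\cN+4m$. By Lemma~\ref{lem:transport}, the part we keep, written in the order $(\delta\lambda,\delta\phi)$, equals
\[
\begin{pmatrix}1&0\\ \Sigma&1\end{pmatrix}
\]
up to entries of size at most $D^{c-c'}$. By Lemma~\ref{lem:few}(ii), the shear $\Sigma$ is the sum of a matrix of norm at most $D^{2c+7}$ and one of rank at most $\eta$.

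Conjugation by $\Theta$ divides $\Sigma$ by $D^{2c+9}$ and multiplies the errors by at most that factor. The dimension is at most $4mD$. Hence $\cK'PU_\tau P\cK^{-1}$ has norm at most $1+2D^{-2}$ after removal of a part of rank at most $4\cN+4m+\eta$. Similarly, $\cK'PU_\tau P^\perp$ has norm at most $D^{b-1}$ after removal of a part of rank at most $\eta$.

Since $(1+2D^{-2})^2+D^{-2}\le e^{2\gamma\tau}$, the Cauchy--Schwarz inequality gives
\begin{equation}
\cK'PU_\tau=\mathcal A+\mathcal R,\qquad
e^{-2\gamma\tau}|\mathcal Aw|^2\le|\cK Pw|^2+D^{2b}|P^\perp w|^2,\qquad
\operatorname{rank}\mathcal R\le\nu,
\label{inner}
\end{equation}
with $\nu=4\cN+4m+2\eta$. If $z$ or $z'$ is not regular, Eq.~\eqref{inner} holds with $\mathcal A=0$ and $\nu=4mD$.

\emph{Step 2: the whole chain.} For $d_x>D$ let $n_x=\lfloor\sqrt{d_x}/\tau\rfloor\ge1$. Then $2\gamma\tau n_x\ge d_x^{1/4}$. In place of Eq.~\eqref{norm1} we now use
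\[
\|w\|_z^2=|\cK Pw|^2+D^{2b}\sum_{d_x>D}\ \sum_{j=0}^{n_x-1}e^{-2\gamma\tau j}|w_x(j\tau)|^2\ \ge\ D^{-2c}|w|^2 .
\]
Up to an isometric embedding of its target, the map $M$ of Lemma~\ref{lem:norm} is
\[
w\mapsto\Big(e^{-\gamma\tau}(\mathcal A+\mathcal R)w,\ \big(D^be^{-\gamma\tau j}w_x(j\tau)\big)_{d_x>D,\ 1\le j\le n_x}\Big).
\]
Let $M_0$ be the same map with $\mathcal R$ omitted. The term $D^{2b}|P^\perp w|^2$ in Eq.~\eqref{inner} is exactly the $j=0$ part of $\|w\|_z^2$. Therefore
\[
|M_0w|^2\le\|w\|_z^2+D^{2b}\sum_{d_x>D}e^{-2\gamma\tau n_x}|w_x(n_x\tau)|^2 .
\]
By Lemma~\ref{lem:local} and $D<d_x$, the extra term with index $x$ is at most $R_x^2d_x^{2b+2c+6}\exp(-d_x^{1/4})\|w\|_z^2$. Property (S2) gives $\cS(M_0)\le C\xi^2\le C\tau\eta$.

In particular $\|M_0\|\le D^{C\eta}$. Lemma~\ref{lem:few}(i) and Eq.~\eqref{inner} give a bound of the same form for $\mathcal R$, and hence for $M$. By (S3),
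\[
\cS(M)\le C\tau\eta(1+\nu).
\]

\emph{Step 3: averaging.} The function $\cN(s)$ is nondecreasing. Splitting according to $j-1<\zeta\le j$ and using Lemma~\ref{lem:count}, we find
\[
\av{\eta\,\cN(K\zeta\tau)}\le\sum_{j\ge1}j\,\av{\cN(Kj\tau)^2}^{1/2}\,\mu(\zeta>j-1)^{1/2}\le C\tau .
\]
By Eq.~\eqref{irr} and the Cauchy--Schwarz inequality, the irregular case contributes at most $CD\cdot D^{-3}$ to $\av{\eta\nu}$. Thus $\av{\cS(M)}\le C\tau^2$, and Lemma~\ref{lem:norm} yields
\[
\av{\Lambda_1+\dots+\Lambda_k}\le ke^{-\tau/4}+C\tau .
\]
Taking $\tau=\tau_0+\lceil4\ln k\rceil$ proves Eq.~\eqref{main}.
\end{proof}

\section{Summary and Outlook}
\label{sec:summary}

A fixed number of defects cannot make a thermal Toda chain extensively chaotic. The mean of the $k$th exponent is $O(k^{-1}\ln k)$ uniformly in the length, and the mean KS entropy is $O(\ln N)$.

For the open chain, at least one of the two trends reported in Ref.~\cite{PF} is therefore a finite-size effect. If $\Lambda_1$ stays bounded away from zero, then $\kappa\to0$ and the rescaled spectrum collapses at every $\rho>0$. If $\kappa$ stays bounded away from zero, then $\Lambda_1\to0$. These limits hold in probability. Corollary~\ref{cor}(b) covers the energy shells used in those simulations. Our bounds do not address the limit $\varepsilon\to0$ at fixed $N$, or the two bulk perturbations also studied there.

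We have proved upper bounds only, and they do not decide whether $\Lambda_1$ has a positive limit. Heuristically, the logarithm should be the correct order. A quasiparticle accumulates a shear of order $N$ between visits to the boundaries, so each reflection should produce an entropy of order $\ln N$, much as a collision does in a dilute Lorentz gas \cite{Chernov}. A matching lower bound remains an open problem.

\appendix

\section{Polynomial Growth Away from the Defects}
\label{app:local}

We prove Lemma~\ref{lem:local}. The first three steps are locality arguments of the kind used in Refs.~\cite{LLL,IST,Aggarwal}. The last uses the exact solution of the Toda equations.

\emph{An envelope.} Let
\[
\Xi(z)=\sup_{x,\ t\ge0}\frac{E_x(z_t)}{(d_x+t)^{1/4}}\ \ge1 .
\]
The supremum of $E_x$ over a unit time interval is at most its initial value plus $\int|\dot E_x|\,dt$. It is therefore tame, by (M) and invariance. For $s>8$,
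\[
\av{\Xi^s}\le C_s\sum_x\sum_{j\ge0}(d_x+j)^{-s/4}\le C_s' .
\]
Set $\xi=C_1\Xi^8$, with $C_1$ a large absolute constant. This variable is tame, and $E_x(z)\le(\xi d_x)^{1/4}$.

\emph{A rough bound.} Fix $x$, write $d=d_x$, and normalize $w$ so that $\max_ye^{-|x-y|/d}|w_y(0)|=1$. For $|y-x|\le d$ and $t\le\sqrt d$, the Dyson series and Eq.~\eqref{Ex} give
\begin{equation}
|w_y(t)|\le\sum_{j\ge0}\frac{(2t\Xi)^j(3d+j)^{j/4}}{j!}\,e^{1+j}\le\exp(C_0\Xi^2d^{3/4}),
\label{rough}
\end{equation}
with $C_0$ absolute. Here we used $(3d+j)^{j/4}\le(6d)^{j/4}+(2j)^{j/4}$, $j^j\le e^jj!$, and $\sum_ju^j/(j!)^{3/4}\le2\exp(Cu^{4/3})$ for $u\ge0$.

Take $C_1\ge(10C_0)^4$. If $d<\xi$, the right side of Eq.~\eqref{rough} is at most $e^\xi$, as required. From now on $d\ge\xi$, so that $d$ is large and the right side is at most $e^{d/10}$.

\emph{Comparison with an isolated segment.} Let $\ell=\lfloor d/2\rfloor$. The segment $I=[x-\ell,x+\ell]$ contains no defects. On it, $E_y(z_t)\le\bar E:=d^{3/8}$ for $t\le\sqrt d$.

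Let $\tilde z$ and $\tilde w$ be the trajectory and deviation vector of the integrable Hamiltonian $\frac12\operatorname{tr}L^2=\sum p_y^2/2+\sum e^{r_y}$ on $I$, with the same initial data there. The norm of its Lax matrix is conserved and is at most $3\bar E^{1/2}$. Hence $e^{\tilde r_y}\le9\bar E$ at all times.

The two equations of motion differ only by forces of size at most $\bar E$ at the ends of $I$. Along these solutions their local Lipschitz constants are $O(\bar E)$, and $\bar Et\le d^{7/8}$. Gronwall's inequality in the norm $\max_{y\in I}e^{-|y-x|}|(\cdot)_y|$ gives
\[
|q_y-\tilde q_y|+|p_y-\tilde p_y|\le e^{|y-x|-\ell+d/10}.
\]
Together with Eq.~\eqref{rough}, this shows that $w-\tilde w$ solves the tangent equation of $\tilde z$ with a source bounded by $C\bar Ee^{|y-x|-\ell+d/5}$. This bound includes the boundary terms. A second application of Gronwall's inequality gives
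\[
|w_x(t)-\tilde w_x(t)|\le e^{-\ell+3d/10}\le1 .
\]

\emph{Convexity.} Number the sites of $I$ from $1$. The classical solution of the isolated chain \cite{Moser,Symes} reads
\[
\sigma_j(t):=\sum_{i\le j}\big[\tilde q_i(t)-\tilde q_i(0)\big]=\ln{\det}_j\,e^{tL},
\]
where $L$ is the initial Lax matrix and $\det_j$ is the leading $j\times j$ minor. This minor is a diagonal entry of $\exp(tL^{[j]})$, where $L^{[j]}$ is the induced generator on $j$-vectors.

Because $L$ is tridiagonal, each off-diagonal entry of $L^{[j]}$ is either zero or some $e^{r_i/2}$. Its diagonal entries are sums of momenta. By the Lie product formula, the minor is a limit of positive combinations of exponentials of linear functions of $(q,p)$. Such functions are log-convex, as in Kingman's argument \cite{Kingman}. Hence $\sigma_j(t)$ is a convex function of the initial data.

Each component of $\tilde w(0)$ is at most $e$ in size. At the three points $\tilde z(0)$ and $\tilde z(0)\pm\tilde w(0)$ we thus have $\|L\|\le C\bar E^{1/2}$, and so
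\[
|\sigma_j|\le jt\|L\|\le Cd^{3/2}\bar E^{1/2}.
\]
By convexity, the derivative of $\sigma_j$ along $\tilde w(0)$ is at most twice this in absolute value. It follows that $|\delta\tilde q_y(t)|\le Cd^{3/2}\bar E^{1/2}$. Integrating the linearized force gives $|\delta\tilde p_y(t)|\le Cd^2\bar E^{3/2}=Cd^{41/16}$. For $C_1$ large we conclude that $|w_x(t)|\le d^3$. \qed

\section{Moment Bounds for Mixed and Open Boundaries}
\label{app:moments}

\emph{Gibbs ensemble.} For the chains \eqref{mixed}, put $r_0=q_1$ and $r_N=-q_N$. Let $c_0=c_N=1-\varepsilon$, and let $c_j=1$ otherwise. The momenta are Gaussian, and each derivative in (M) is bounded by some $1+c_je^{r_j}$. It suffices to bound the moments of $G_j=\beta c_je^{r_j}$. For $\varepsilon=1$, the nonzero $G_j$ are Gamma variables of shape $\beta$.

For $\varepsilon<1$, the stretches are distributed as independent variables with log-concave densities proportional to
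\[
\exp\big[(\beta c_j+1)r-\beta c_je^r\big],
\]
conditioned on $T=\sum_{j=0}^Nr_j=0$. The extra factor $e^T$ equals one on this constraint. Denote unconditioned means by $\mathbb E$. Without conditioning, $G_j$ is a Gamma variable of shape $\beta c_j+1$. Hence $\mathbb Ee^{-r_j}=1$, and Jensen's inequality gives $\mathbb ET\ge0$.

The sum $T$ has a log-concave density, so it exceeds its mean with probability at least $1/e$ \cite{Grunbaum}. For independent log-concave variables, Efron's theorem \cite{Efron} states that the conditional mean of a nondecreasing function, given their sum, is nondecreasing in that sum. Therefore
\[
\av{G_j^s}=\mathbb E[G_j^s\mid T=0]\le e\,\mathbb EG_j^s\le e\,\frac{\Gamma(\beta+1+s)}{\Gamma(\beta+1)},
\]
uniformly in $N$ and $\varepsilon$.

\emph{Microcanonical ensemble of the open chain.} Given $x$, choose orthonormal coordinates $\hat p_1,\dots,\hat p_{N-1}$ on the hyperplane $\sum_yp_y=0$ such that $p_x=(1-1/N)^{1/2}\hat p_1$. Then
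\[
H=\sum_{j=1}^{N-1}\big[\hat p_j^2/2+V_{\rm T}(r_j)\big].
\]
Choose $\beta$ so that each summand has canonical mean $h$. The summands are then independent and identically distributed, with a bounded density and finite variance. Let $f_n$ be the density of a sum of $n$ of them.

Conditioning on $H=Nh$ multiplies the law of one pair $(\hat p_j,r_j)$, of energy $u$, by $f_{N-2}(Nh-u)/f_{N-1}(Nh)$. By the local central limit theorem for densities \cite{Feller}, this ratio is bounded uniformly in $u$ for large $N$. This proves (M) for large $N$. For the finitely many remaining $N$ it follows from compactness of the energy shell.

\end{document}
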